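\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assertion}{Assertion}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\val}{\operatorname{val}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{The maximum size of non-overlapping codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-overlapping codes are block codes in which no proper prefix of a codeword is a suffix of a codeword. They are used for frame synchronization and for addressing in DNA storage. Let $M(n,q)$ denote the largest size of such a code of length $n$ over $q$ letters. For fixed $q$, the known constructions fall short of Levenshtein's upper bound of 1970 by a factor of asymptotically at least $q/(q-1)$. In this paper, we close this gap by proving that $M(n,q)=(1+o(1))(q-1)q^{n-1}/(en)$ as $n\to\infty$, uniformly in $q$. We then determine $M(n,q)$ exactly for all but finitely many pairs $(n,q)$. The maximum is attained by a set of $q$-cyclotomic coset leaders lying below a threshold, and it can be computed in polynomial time. We also prove Blackburn's conjecture on large alphabets, with the optimal order $n^2$ for the alphabet size.
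\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{ix} integers $q\geq2$ and $n\geq2$, and write $Z_q=\{0,1,\ldots,q-1\}$. A \textit{word} of length $n$ is an element of $Z_q^n$. A prefix or suffix of a word is \textit{proper} if it is neither empty nor the whole word. A code $\mathcal C\subseteq Z_q^n$ is \textit{non-overlapping} if no proper prefix of a codeword is a suffix of the same or another codeword. We write $M(n,q)$ for the largest size of such a code, and call a code of this size \textit{optimal}.

These codes go back to Gilbert \cite{Gil} in 1960 and Levenshtein \cite{Lev64} in 1964. Two occurrences of codewords in a data stream cannot intersect, so a receiver can recover the word boundaries from any one occurrence. The codes were later rediscovered as cross-bifix-free codes \cite{BS} and as mutually uncorrelated codes for DNA storage \cite{YKGM,LY}.

The basic problem is to find $M(n,q)$. Levenshtein \cite{Lev70} proved that
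\begin{equation}\label{eq:lev}
M(n,q)\leq\Big(1-\frac1n\Big)^{n-1}\frac{q^n}{n},
\end{equation}
which is asymptotic to $q^n/(en)$. The construction of \cite{Gil,Lev64} marks the start of each codeword with a run of zeros. For fixed $q$, it reaches a fraction $(q-1)/q+o(1)$ of this bound along a sparse sequence of lengths, and less at other lengths \cite{CKPW,LY}. Further constructions appear in \cite{BPP,Bla,WW}. To our knowledge, the leading constant has not been determined for any fixed $q$. In the binary case the gap is a factor of two.

Exact values are known in few cases. Blackburn \cite{Bla} considered the \textit{product codes}, whose words have one of $i$ chosen letters in the first position and one of the other $q-i$ letters everywhere else. He showed that a product code is optimal when $n\leq3$ or $n\mid q$, and conjectured that the same holds for every fixed $n$ once $q$ is large enough. Stanovnik, Mo\v skon and Mraz \cite{SMM}, building on work of Fimmel et al., expressed $M(n,q)$ as the value of a nonlinear integer program and solved small instances by computer. Table \ref{tab:known} lists these results.

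\begin{table}[h]
\centering
\caption{Earlier results on $M(n,q)$}\label{tab:known}
\begin{tabular}{|c|c|c|c|}\hline
Parameters & Result & Year & Reference\\\hline
$q$ fixed, special lengths $n\to\infty$ & $M(n,q)\geq(1-o(1))(q-1)q^{n-1}/(en)$ & 1960, 1964 & \cite{Gil,Lev64}\\\hline
all $n$ and $q$ & the upper bound \eqref{eq:lev} & 1970 & \cite{Lev70}\\\hline
$n\leq3$, or $n\mid q$ & exact value & 2015 & \cite{Bla}\\\hline
small parameters & exact values from an integer program & 2024 & \cite{SMM}\\\hline
\end{tabular}
\end{table}

Our construction is stated in terms taken from the study of BCH codes. When an integer modulo $q^n-1$ is identified with its $n$ digits, numerical order becomes lexicographic order and multiplication by $q$ becomes rotation. Zheng, Sze and Huang \cite{ZSH} used this to count the coset leaders below a designed distance $\delta$. They sorted the non-leaders by the position at which a second small block of digits begins, and counted each class from the digits of $\delta$. We consider the integers below a threshold that have no second small block. These integers are coset leaders, and their digit strings form a non-overlapping code, denoted by $\N_{(q,n,\theta)}$, where $\theta q^n$ is the threshold. The recurrence for its size is of the type found by Mann \cite{Mann} and Berlekamp \cite{Ber} for BCH codes and by Parry \cite{Par} for $\beta$-expansions.

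In this paper, we prove that
\[
M(n,q)=(1+o(1))\,\frac{(q-1)q^{n-1}}{en}\qquad(n\to\infty)
\]
uniformly in $q$, and that one of the codes $\N_{(q,n,\theta)}$ is exactly optimal for all but finitely many pairs $(n,q)$. The threshold can be taken to have so few digits that it is found in polynomial time. For $q>cn^2$, where $c$ is an absolute constant, one digit suffices, and this proves Blackburn's conjecture.

The upper bound rests on an identity that refines the generating function argument behind \eqref{eq:lev}. The identity also shows that the counting sequence of an optimal code is close to that of a code $\N_{(q,n,\theta)}$. Near such a sequence, we can determine the sign of each change we make. We delete the terms of degree above $n/2$ and then round to the digits of a coset leader, and neither step decreases the size.

Section II reduces the problem to power series. Section III constructs the codes $\N_{(q,n,\theta)}$ and counts their words. The asymptotic value of $M(n,q)$ is obtained in Section IV, and the exact value for large $n$ in Section V. Section VI treats large alphabets, and Section VII summarizes the results.

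\section{Preliminaries}
Put $h=1-1/q$, so that $1/2\leq h<1$. We write $\{y\}$ for the fractional part of $y$, and $[z^j]f$ for the coefficient of $z^j$ in $f$. A statement involving $o(1)$ or a limit refers, unless we say otherwise, to an arbitrary sequence of pairs $(n,q)$ with $n\to\infty$. The alphabet size may vary along the sequence.

A \textit{profile} of order $n$ is a pair of polynomials $\ell=\sum_{i=1}^{n-1}\ell_iz^i$ and $r=\sum_{i=1}^{n-1}r_iz^i$ with nonnegative real coefficients such that $\ell_1r_1>0$ and
\begin{equation}\label{eq:profile}
(1-\ell)(1-r)\equiv1-z\pmod{z^n}.
\end{equation}
Set $x_1=1$ and $x_j=\sum_{i=1}^{j-1}\ell_ir_{j-i}$ for $2\leq j\leq n$. Then \eqref{eq:profile} says that $\ell_j+r_j=x_j$ for $1\leq j<n$. Exchanging $\ell$ and $r$ does not change any $x_j$. We call a polynomial $f$ \textit{integral} if $q^i[z^i]f$ is an integer for all $i$, and a profile integral if both of its polynomials are.

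The following reduction is known \cite{SMM}. It is a finite form of the bisections of free monoids studied by Sch\"utzenberger and Viennot; see \cite[Ch.~8]{BPR}. We include a proof.

\begin{lemma}\label{lem:profile}
There is an integral profile of order $n$ with $M(n,q)\leq q^nx_n$.
\end{lemma}
\begin{proof}
Let $P$ be the set of proper prefixes of the words of an optimal code $\mathcal C$. Starting from $X_1=Z_q$, define
\[
R_j=X_j\cap P,\qquad L_j=X_j\setminus P,\qquad X_j=\bigcup_{i=1}^{j-1}R_iL_{j-i}\quad(j\geq2),
\]
where the product is concatenation. Words in the sets $R_j$ have type $R$, and words in the sets $L_j$ have type $L$.

Split a word of length $j\geq2$ into letters. Repeatedly merge a block of type $R$ with an immediately following block of type $L$, provided that their total length is less than $j$. Two available merges never share a block, so they commute. Hence the final factorization does not depend on the order of the merges. If the word equals $st$ with $s\in R_i$ and $t\in L_{j-i}$, then by induction its letters can be merged into $s$ and $t$, and the final factorization is $(s,t)$. The union defining $X_j$ is therefore disjoint, and $|X_j|=\sum_i|R_i||L_{j-i}|$.

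The final factorization of a codeword has at least two blocks. The first has type $R$. The last has type $L$, because $\mathcal C$ is non-overlapping. So some block of type $R$ is followed by one of type $L$, and their total length must be $n$. Thus $\mathcal C\subseteq X_n$. The sets $R_1$ and $L_1$ contain the first and the last letter of a codeword, respectively. We may take $\ell_i=q^{-i}|L_i|$ and $r_i=q^{-i}|R_i|$.
\end{proof}

For any polynomial $\ell$ with $\ell(0)=0$, define
\[
W_\ell=\frac{1-z}{1-\ell},\qquad \Phi_n(\ell)=-[z^n]W_\ell.
\]
A profile satisfies $(1-\ell)(1-r)\equiv1-z+x_nz^n\pmod{z^{n+1}}$, and so $x_n=\Phi_n(\ell)$. If $\ell'=\ell+\Delta$, then
\begin{equation}\label{eq:perturb}
W_{\ell'}-W_\ell=\frac{\Delta W_\ell W_{\ell'}}{1-z}
=\frac{\Delta W_\ell^2}{1-z}+\frac{\Delta^2W_\ell^2W_{\ell'}}{(1-z)^2}.
\end{equation}

Given a profile and $0\leq m<n$, put
\[
u_m=1-\sum_{i\leq m}\ell_i,\qquad v_m=1-\sum_{i\leq m}r_i,\qquad Q_m=u_mv_m,\qquad
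A(m,j)=\sum_{\substack{1\leq i,i'\leq m\\ i+i'=j}}\ell_ir_{i'}.
\]
Dividing \eqref{eq:profile} by $1-z$ gives
\begin{equation}\label{eq:renewal}
u_j=\sum_{i=1}^jr_iu_{j-i},\qquad v_j=\sum_{i=1}^j\ell_iv_{j-i}\qquad(1\leq j<n).
\end{equation}
In particular, both sequences are positive and non-increasing. The next lemma is a version of Levenshtein's bound. A related inequality for two sets of words is due to Zakharov \cite{Zak}.

\begin{lemma}\label{lem:flux}
Let $(\ell,r)$ be a profile of order $n$, let $1\leq m<n$, and let $\rho>1$ satisfy $\sum_{i\leq m}\ell_i\rho^i=1$. Then
\begin{equation}\label{eq:flux}
\sum_{j>m}A(m,j)=Q_m,\qquad\sum_{j>m}A(m,j)\rho^j=\rho-1,
\end{equation}
and
\begin{equation}\label{eq:Q}
x_{m+1}\leq Q_m\leq\frac{\rho-1}{\rho^{m+1}}\leq\frac{m^m}{(m+1)^{m+1}}\leq\min\Big\{\frac1{em},\frac1{m+1}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
The number $\rho$ exists because $u_m>0$ and $\ell_1>0$. By \eqref{eq:profile},
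\[
\Big(1-\sum_{i\leq m}\ell_iz^i\Big)\Big(1-\sum_{i\leq m}r_iz^i\Big)=1-z+\sum_{j>m}A(m,j)z^j.
\]
Setting $z=1$ and $z=\rho$ gives \eqref{eq:flux}. For \eqref{eq:Q}, note that $x_{m+1}=A(m,m+1)$ and that $(\rho-1)\rho^{-m-1}$ is largest at $\rho=1+1/m$.
\end{proof}
Since $x_1=Q_0=1$, we have $x_j\leq Q_{j-1}\leq1/j$ for all $1\leq j\leq n$.

\section{Non-overlapping codes from coset leaders}
For a word $w=w_1\cdots w_j$, let $\val(w)=\sum_iw_iq^{-i}$. Fix $\theta\in(0,1)$, and call $w$ \textit{low} if $\val(w)<\theta$. The empty word is low. Define
\[
\N_{(q,n,\theta)}=\{w\in Z_q^n: w\text{ is low and no proper suffix of }w\text{ is low}\}.
\]
Every prefix of a low word is low, so this code is non-overlapping. A nontrivial rotation of a codeword $w$ begins with a proper suffix of $w$ and is not low. Thus $q^n\val(w)$ is the leader of its $q$-cyclotomic coset modulo $q^n-1$, and it is the only member of that coset below $\theta q^n$.

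We call $\theta\in(0,1)$ a \textit{leader of length $a$} if $q^a\theta$ is an integer and
\begin{equation}\label{eq:leader}
\{q^i\theta\}\geq\theta\qquad(1\leq i<a).
\end{equation}
For $a\geq2$, this makes $q^a\theta$ a coset leader modulo $q^a-1$. For such $\theta$, write
\[
1-\theta=\sum_{i=1}^ad_iq^{-i}\quad(d_i\in Z_q),\qquad \ell_\theta=\sum_{i=1}^ad_i\Big(\frac zq\Big)^i.
\]
Note that $d_a\neq0$, since $q^{a-1}\theta$ is not an integer.

\begin{theorem}\label{th:size}
Let $\theta$ be a leader of length $a$. Put $V_j=0$ for $j<0$, $V_0=1$, and $V_j=\sum_{i=1}^ad_iV_{j-i}$ for $j\geq1$. Then
\begin{equation}\label{eq:size}
|\N_{(q,n,\theta)}|=qV_{n-1}-V_n=q^n\Phi_n(\ell_\theta).
\end{equation}
\end{theorem}
\begin{proof}
We first show that if $s$ and $t$ are low, then so is $st$. Let $s$ have length $i\geq1$, and put $y=q^i(\theta-\val(s))>0$. We need $\val(t)<y$. This is clear if $y\geq1$. If $y<1$, then $y=\{q^i\theta\}$ and $i<a$, so $y\geq\theta>\val(t)$ by \eqref{eq:leader}.

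Call a word \textit{clean} if it has no nonempty low suffix. We classify all words by their longest low suffix. If $w=vt$ and $t$ is this suffix, then $v$ is clean by the previous paragraph. Conversely, suppose that $w=vt$ with $v$ clean and $t$ low. A longer low suffix of $w$ would begin with a nonempty low suffix of $v$, so $t$ is the longest one. Hence every word is a clean word followed by a low word in exactly one way.

The number of low words of length $j$ is $\lceil q^j\theta\rceil=q^j-\sum_{i\leq j}d_iq^{j-i}$, where $d_i=0$ for $i>a$. Their generating function is $(1-\sum_id_iz^i)/(1-qz)$. The clean words therefore have generating function $1/(1-\sum_id_iz^i)=\sum_jV_jz^j$. Exactly $qV_{n-1}$ words of length $n$ have no proper low suffix, and $V_n$ of these are not low. This proves the first equality. The second follows on replacing $z$ by $z/q$.
\end{proof}

\begin{remark}
The choice $\theta=q^{-k}$ gives the zero-run code of \cite{Gil,Lev64}. The leaders of length one are the numbers $i/q$ with $0<i<q$, and they give the product codes, of size $i(q-i)^{n-1}$.
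\end{remark}

The Bose distance of a BCH code is found by moving the designed distance up to a coset leader. We need a similar move in the other direction.

\begin{lemma}\label{lem:round}
Let $p\in(0,1)$ be a multiple of $q^{-k}$. There is a leader $\theta$ of length $a\leq k$ such that
\[
0\leq p-\theta<pq^{-a}\leq p^2.
\]
\end{lemma}
\begin{proof}
Put $y_i=\{q^ip\}$ and $p_i=q^{-i}\lfloor q^ip\rfloor$, so that $p=p_i+q^{-i}y_i$. Let $a$ be the least positive integer with $y_a<p$. Then $a\leq k$, because $y_k=0$. For $\theta=p_a$ we have $0\leq p-\theta<pq^{-a}$. Hence $\theta>0$, and so $q^{-a}\leq\theta\leq p$.

Let $1\leq i<a$ and $b=a-i$. Then
\[
\{q^i\theta\}+q^{-b}y_a=y_i\geq p=p_b+q^{-b}y_b.
\]
Since $y_b\geq p>y_a$, we get $\{q^i\theta\}>p_b$. Both numbers are multiples of $q^{-b}$, so $\{q^i\theta\}\geq p_b+q^{-b}>p\geq\theta$.
\end{proof}

\section{The asymptotic value of $M(n,q)$}
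For a profile of order $n$ and $1\leq m<j\leq n$, define
\[
F(m,j)=\sum_{m<i<j}(r_iu_{j-i-1}+\ell_iv_{j-i-1}).
\]
Next, suppose that each pair $(n,q)$ in a sequence is given a polynomial $\ell$ of degree at most $n/2$, with nonnegative coefficients and $\ell(0)=0$. Put $p=1-\ell(1)$ and $t_j=\sum_{i>j}\ell_i$. We call this sequence of polynomials \textit{regular} if
\begin{equation}\label{eq:regular}
hnp\to1\qquad\text{and}\qquad\sum_{j\geq0}|t_j-q^{-j}|\to0.
\end{equation}
A regular $\ell$ is not required to belong to a profile.

\begin{theorem}\label{th:asym}
As $n\to\infty$, uniformly in $q\geq2$,
\[
M(n,q)=(1+o(1))\,\frac{(q-1)q^{n-1}}{en}.
\]
\end{theorem}

The proof uses the following two assertions, which are established in Appendices A and B.

\begin{assertion}\label{as:window}
For a profile of order $n$ and $1\leq m<j\leq\min\{n,2m+1\}$,
\begin{align}
x_j&=A(m,j)+\sum_{m<i<j}(r_i\ell_{j-i}+\ell_ir_{j-i}),\label{eq:wa}\\
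F(m,j)&=\sum_{m<i<j}A(m,i)\leq Q_m,\label{eq:wb}\\
A(m,j)&\leq\frac4j\min\{u_{j-m-1},v_{j-m-1}\}\leq\frac4{j\sqrt{j-m}}.\label{eq:wc}
\end{align}
\end{assertion}

\begin{assertion}\label{as:regular}
If $\theta$ is a leader of length at most $n/2$ and $hn\theta\to1$, then $\ell_\theta$ is regular. If $\ell$ and $\ell'$ are regular, then $\sum_{j\leq n}|[z^j]W_\ell|=O(1)$ and
\begin{equation}\label{eq:phi}
n\Phi_n(\ell)=h/e+o(1).
\end{equation}
Moreover, with $s=j/n$ and uniformly in $j$,
\begin{align}
-n[z^j]W_\ell W_{\ell'}&=h^2(2-s)e^{-s}+o(1)&&(n/2\leq j\leq n),\label{eq:coef}\\
[z^j]\frac{W_\ell W_{\ell'}}{1-z}&=h^2(1-s)e^{-s}+o(1)&&(2\leq j\leq n).\label{eq:partial}
\end{align}
\end{assertion}

\noindent\textbf{Proof of Theorem \ref{th:asym}.}
For the lower bound, let $k=\lfloor n/2\rfloor$ and apply Lemma \ref{lem:round} to $p=q^{-k}\lceil q^k/(hn)\rceil$. We obtain a leader $\theta$ of length at most $k$ with $hn\theta\to1$. By \eqref{eq:size} and \eqref{eq:phi}, the code $\N_{(q,n,\theta)}$ has $(h/e+o(1))q^n/n$ words.

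For the upper bound, take any integral profile. Then $\ell_1,r_1\geq1/q$. By \eqref{eq:renewal}, the numbers
\[
\alpha_d=u_d-u_{d-1}/q,\qquad\alpha'_d=v_d-v_{d-1}/q\qquad(1\leq d<n)
\]
are nonnegative. Also, $\ell_d=hu_{d-1}-\alpha_d$ and $r_d=hv_{d-1}-\alpha'_d$. For $1\leq D\leq n/2$, put
\[
F_D=F(n-D,n)=\sum_{d=1}^{D-1}(r_{n-d}u_{d-1}+\ell_{n-d}v_{d-1}),\qquad
E_D=\sum_{d=1}^{D-1}(r_{n-d}\alpha_d+\ell_{n-d}\alpha'_d).
\]
Substituting in \eqref{eq:wa} gives the identity
\begin{equation}\label{eq:main}
x_n+E_D=hF_D+A(n-D,n).
\end{equation}
By \eqref{eq:Q}, \eqref{eq:wb} and \eqref{eq:wc},
\begin{equation}\label{eq:FA}
nF_D\leq nQ_{n-D}\leq\frac1e+\frac Dn,\qquad nA(n-D,n)\leq\frac4{\sqrt D}.
\end{equation}
Taking $D=\lfloor n^{2/3}\rfloor$, we obtain $nx_n\leq h/e+O(n^{-1/3})$. The result follows from Lemma \ref{lem:profile} and $h\geq1/2$. \qed

\section{The exact value of $M(n,q)$ for large $n$}
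\begin{theorem}\label{th:exact}
There are absolute constants $n_0$ and $c_0$ such that, for all $n\geq n_0$ and $q\geq2$,
\begin{equation}\label{eq:exact}
M(n,q)=\max_\theta|\N_{(q,n,\theta)}|,
\end{equation}
where $\theta$ runs over the leaders whose length $a$ satisfies $q^{a-1}\leq c_0n^2$.
\end{theorem}

We need two more assertions, whose proofs are in Appendices C and D.

\begin{assertion}\label{as:stable}
Suppose that a sequence of integral profiles satisfies $nx_n\geq h/e-o(1)$. After exchanging $\ell$ and $r$ where necessary, the polynomials $\ell^\circ=\sum_{i\leq n/2}\ell_iz^i$ are regular.
\end{assertion}

\begin{assertion}\label{as:round}
Suppose that $\ell$ is integral and regular. For all sufficiently late terms of the sequence, there is a leader $\theta$ with $\Phi_n(\ell_\theta)\geq\Phi_n(\ell)$. These leaders can be chosen so that $\ell_\theta$ is regular.
\end{assertion}

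\noindent\textbf{Proof of Theorem \ref{th:exact}.}
Suppose that no such constants exist. Then for each $\nu\geq1$ there is a pair $(n,q)$ with $n\geq\nu$ for which no leader with $q^{a-1}\leq\nu n^2$ gives an optimal code. We work along this sequence, with $\nu$ large.

Take the profiles of Lemma \ref{lem:profile}. By Theorem \ref{th:asym} and Assertion \ref{as:stable}, we may assume that $\ell^\circ$ is regular. The square of $\ell-\ell^\circ$ is divisible by $z^{n+1}$, so \eqref{eq:perturb} gives
\[
\Phi_n(\ell)=\Phi_n(\ell^\circ)-\sum_{n/2<i<n}\ell_iS_{n-i},\qquad S_j=[z^j]\frac{W_{\ell^\circ}^2}{1-z}.
\]
By \eqref{eq:partial}, $S_j>0$ for $2\leq j\leq n/2$. We also have $S_1=2\ell_1-1\geq0$. Indeed, $\ell_1=1/2$ if $q=2$, and $\ell_1=t_0-t_1=h+o(1)$ with $h\geq2/3$ if $q\geq3$. Hence $\Phi_n(\ell)\leq\Phi_n(\ell^\circ)$.

Assertion \ref{as:round} now provides a leader $\theta$, with $\ell_\theta$ regular, such that
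\[
M(n,q)\leq q^n\Phi_n(\ell)\leq q^n\Phi_n(\ell^\circ)\leq q^n\Phi_n(\ell_\theta)=|\N_{(q,n,\theta)}|.
\]
So this code is optimal. By the choice of the sequence, the length $a$ of $\theta$ satisfies $\varepsilon:=q^{1-a}=o(n^{-2})$. In particular, $2\leq a\leq n/2$.

It remains to improve on $\theta$ by removing its last digit. Let $\lambda=d_a/q\in(0,1)$, and put
\[
\Delta_1=-\lambda\varepsilon z^a,\qquad\Delta_2=\varepsilon z^{a-1}-\lambda\varepsilon z^a.
\]
Both polynomials $\ell_\theta+\Delta_i$ are integral and have nonnegative coefficients. They are regular, since $p$ and $t_0,\ldots,t_{a-1}$ each change by at most $\varepsilon$. By Assertion \ref{as:regular}, the last term of \eqref{eq:perturb} contributes $O(n\lambda^2\varepsilon^2)$ to the coefficient of $z^n$ for $\Delta_1$, and $O(n\varepsilon^2)$ for $\Delta_2$. As $(1-\lambda)\Delta_1+\lambda\Delta_2=\lambda\varepsilon z^{a-1}(1-z)$, we obtain
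\[
(1-\lambda)\Phi_n(\ell_\theta+\Delta_1)+\lambda\Phi_n(\ell_\theta+\Delta_2)-\Phi_n(\ell_\theta)
=\lambda\varepsilon\big(-[z^{n-a+1}]W_{\ell_\theta}^2+O(n\varepsilon)\big).
\]
The right side is positive by \eqref{eq:coef}, because $n\varepsilon=o(1/n)$. So one of the two polynomials has a larger value of $\Phi_n$ than $\ell_\theta$. Applying Assertion \ref{as:round} and Theorem \ref{th:size} to it yields a non-overlapping code with more than $M(n,q)$ words, which is impossible. \qed

Table \ref{tab:ex} gives some values of \eqref{eq:size}. Thresholds other than $q^{-k}$ and $i/q$ already give larger codes at small lengths.

\begin{table}[h]
\centering
\caption{Examples of the codes $\N_{(q,n,\theta)}$}\label{tab:ex}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$q$&$n$&$\theta$&$d_1\cdots d_a$&$|\N_{(q,n,\theta)}|$&Best size for $\theta=q^{-k}$ or $\theta=i/q$\\\hline
2&18&$3/32$&11101&3160&3136\\\hline
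2&19&$3/32$&11101&5969&5768\\\hline
2&20&$3/32$&11101&11272&10671\\\hline
3&6&$2/9$&21&41&32\\\hline
3&8&$5/27$&211&247&240\\\hline
4&6&$3/16$&31&251&243\\\hline
\end{tabular}
\end{table}

\section{The exact value of $M(n,q)$ for $q>cn^2$}
We now prove Blackburn's conjecture with a bound on the alphabet size.

\begin{theorem}\label{th:black}
There is an absolute constant $c$ such that, for all $n\geq2$ and $q>cn^2$,
\begin{equation}\label{eq:black}
M(n,q)=\max_{0<i<q}i(q-i)^{n-1}.
\end{equation}
\end{theorem}
\begin{proof}
If $n\geq n_0$ and $q>c_0n^2$, only leaders of length one occur in Theorem \ref{th:exact}, and \eqref{eq:black} follows. It therefore suffices to prove \eqref{eq:black} for each fixed $n$ and all large $q$. For $n=2$ it follows from Lemma \ref{lem:profile}, since $x_2=\ell_1(1-\ell_1)$.

Fix $n\geq3$, and suppose that \eqref{eq:black} fails for infinitely many $q$. Pass to a subsequence on which the profiles of Lemma \ref{lem:profile} converge. The product codes show that the limit has $x_n\geq(n-1)^{n-1}/n^n$. If the limit had $\ell_1r_1=0$, induction would give $x_j=0$ for all $j\geq2$. So the limit is a profile.

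By Lemma \ref{lem:flux} with $m=n-1$, this profile has $A(n-1,j)=0$ for all $j>n$. We also have $x_2>0$ and $x_j\geq\min\{\ell_1,r_1\}x_{j-1}$ for $j\geq3$. Hence $x_{n-1}>0$, and we may assume that $r_{n-1}>0$. It follows that $\ell_i=0$ for all $i\geq2$. Thus $x_n=(1-\ell_1)\ell_1^{n-1}$, which forces $\ell_1=\beta:=1-1/n$.

The function $\Phi_n$ is a polynomial in $\ell_1,\ldots,\ell_{n-1}$. At $\ell=\beta z$, equation \eqref{eq:perturb} gives
\[
\frac{\partial\Phi_n}{\partial\ell_i}=-[z^{n-i}]\frac{1-z}{(1-\beta z)^2}=-\frac{i-1}n\,\beta^{n-i-1}<0\qquad(2\leq i<n).
\]
These derivatives remain negative nearby. For large $q$ in the subsequence, we therefore have $\Phi_n(\ell)\leq\Phi_n(\ell_1z)$. But $q^n\Phi_n(\ell_1z)$ is the size of a product code, a contradiction.
\end{proof}

\begin{corollary}\label{cor:all}
Equation \eqref{eq:exact} holds for all but finitely many pairs $(n,q)$, and $M(n,q)$ can be computed in time polynomial in $n$ and $\log q$.
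\end{corollary}
\begin{proof}
We may assume that $c_0\geq1$. Theorems \ref{th:exact} and \ref{th:black} leave only the pairs with $n<n_0$ and $q\leq cn^2$, and exhaustive search handles these in bounded time. Among the leaders of length one, it is enough to test $i=\lfloor q/n\rfloor$ and $i=\lceil q/n\rceil$. The longer leaders in \eqref{eq:exact} satisfy $q^a\leq c_0^2n^4$, so there are $O(n^4)$ of them. Each is evaluated by the recurrence of Theorem \ref{th:size}.
\end{proof}

\begin{remark}\label{rem:sharp}
The order $n^2$ in Theorem \ref{th:black} cannot be lowered. Let $i=\lfloor n/4\rfloor$, $q=(n-1)i-1$ and $p=i/q$. The concave function $\log(y(q-y)^{n-1})$ is largest at $y=q/n=i-1/4+o(1)$, and its second derivative on $[i-1,i]$ is $-(1+o(1))/i^2$. So $\N_{(q,n,p)}$ is the best product code for large $n$. However, $\theta=p-q^{-2}$ is a leader of length two. By \eqref{eq:perturb} and Assertion \ref{as:regular},
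\[
\Phi_n(\ell_\theta)-\Phi_n(\ell_p)=q^{-2}(1-p)^{n-3}\big((n-1)p-1\big)+O(nq^{-4})=(1/e+o(1))q^{-3}>0.
\]
\end{remark}

\section{Conclusion}
We have studied the maximum size of non-overlapping codes, with the following results.
\begin{itemize}
\item Every leader $\theta$ gives a non-overlapping code whose size is determined by the digits of $1-\theta$ (Theorem \ref{th:size}).
\item The maximum size is asymptotic to $(q-1)q^{n-1}/(en)$, uniformly in $q$ (Theorem \ref{th:asym}). In particular, $M(n,2)\sim2^n/(2en)$.
\item Apart from finitely many pairs $(n,q)$, one of these codes is optimal, and its threshold can be found in polynomial time (Theorem \ref{th:exact} and Corollary \ref{cor:all}).
\item A product code is optimal whenever $q>cn^2$, and this range is sharp up to the constant (Theorem \ref{th:black} and Remark \ref{rem:sharp}).
\end{itemize}
We have not computed the constants $n_0$, $c_0$ and $c$. We do not know whether some $\N_{(q,n,\theta)}$ is also optimal for each of the finitely many remaining pairs.

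\appendices
\section{Proof of Assertion \ref{as:window}}
Since $j\leq2m+1$, at most one index in a term $\ell_ir_{j-i}$ of $x_j$ exceeds $m$. This gives \eqref{eq:wa}. Summing \eqref{eq:wa} over the indices strictly between $m$ and $j$, we get
\[
\sum_{m<i<j}(\ell_i+r_i)=\sum_{m<i<j}\big(A(m,i)+r_i(1-u_{j-i-1})+\ell_i(1-v_{j-i-1})\big).
\]
Together with \eqref{eq:flux}, this is \eqref{eq:wb}.

For \eqref{eq:wc}, put $D=j-m$ and $m'=\lfloor j/2\rfloor$. Then $A(m,j)=\sum_{D\leq i\leq m}\ell_ir_{j-i}$. If $i\leq m'$, then $r_{j-i}\leq2/j$, so these terms total at most $2u_{D-1}/j$. If $m'<i\leq m$, then $r_{j-i}\leq Q_{j-i-1}\leq u_{D-1}v_{j-i-1}$. These terms total at most
\[
u_{D-1}F(m',j)\leq u_{D-1}Q_{m'}\leq2u_{D-1}/j.
\]
Thus $A(m,j)\leq4u_{D-1}/j$. The same bound holds with $v$ by symmetry. Finally, $\min\{u_{D-1},v_{D-1}\}\leq\sqrt{Q_{D-1}}\leq1/\sqrt D$. \qed

\section{Proof of Assertion \ref{as:regular}}
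For $\ell_\theta$ we have $p=\theta$ and $t_j=q^{-j}\lceil q^j\theta\rceil-\theta$. Hence $0\leq q^{-j}-t_j\leq\min\{\theta,2^{-j}\}$. The sum of these bounds tends to zero with $\theta$, which proves the first statement.

Now let $\ell$ be regular. We work with power series $f=\sum f_jz^j$ modulo $z^{n+1}$, under the norm
\[
\|f\|=\sum_{j=0}^n|f_j|+\max_{j\leq n}j|f_j|.
\]
The product rule for derivatives gives $\|fg\|\leq\|f\|\|g\|$. Write $f\approx g$ if $\|f-g\|\to0$. If $f\approx g$ and $\|1/g\|=O(1)$, then the geometric series shows that $1/f\approx1/g$.

Let $t=\sum_jt_jz^j$ and $\kappa=1-z/q$. The sequence $t_j$ is non-increasing, so by \eqref{eq:regular},
\[
jt_j\leq2\sum_{i\geq j/2}t_i\leq4\cdot2^{-j/2}+o(1)
\]
uniformly in $j$. Using this for large $j$, and \eqref{eq:regular} for bounded $j$, we find that $\max_jj|t_j-q^{-j}|\to0$. Therefore $t\approx1/\kappa$, and $g:=1/t\approx\kappa$.

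Since $1-\ell=p+(1-z)t$, we have
\[
W_\ell=g\Big(1+\frac{pg}{1-z}\Big)^{-1}.
\]
The constant term of $pg/(1-z)$ is $o(1)$. All its other coefficients are $p(h+o(1))=(1+o(1))/n$, uniformly. With $\beta=1-1/n$, it follows that
\[
1+\frac{pg}{1-z}\approx1+\frac z{n(1-z)}=\frac1B,\qquad B:=\frac{1-z}{1-\beta z}=1-\frac1n\sum_{j\geq1}\beta^{j-1}z^j.
\]
As $\|B\|\leq3$, we conclude that $W_\ell\approx\kappa B$. This gives the bound on the coefficient sum and also \eqref{eq:phi}.

Likewise, $W_\ell W_{\ell'}\approx\kappa^2B^2$. With $s=j/n$, direct expansion gives
\begin{align*}
-n[z^j]B^2&=2\beta^{j-1}-\tfrac{j-1}n\beta^{j-2}=(2-s)e^{-s}+O(1/n)&&(1\leq j\leq n),\\
[z^j]\frac{B^2}{1-z}&=\beta^{j-1}(\beta-s)=(1-s)e^{-s}+O(1/n)&&(0\leq j\leq n).
\end{align*}
The polynomial $\kappa^2$ has degree two and coefficient sum $h^2$. An error of norm $o(1)$ changes each coefficient with $j\geq n/2$ by $o(1/n)$, and each partial sum by $o(1)$. Equations \eqref{eq:coef} and \eqref{eq:partial} follow. \qed

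\section{Proof of Assertion \ref{as:stable}}
We keep the notation of the proof of Theorem \ref{th:asym}. By \eqref{eq:main}, \eqref{eq:FA} and the hypothesis,
\begin{equation}\label{eq:s1}
nF_D\geq\frac1e-\frac8{\sqrt D}-o(1)\quad\text{uniformly for }1\leq D\leq n/2,
\qquad nE_{\lfloor\sqrt n\rfloor}=o(1).
\end{equation}
For integers $1\leq s<D\leq n/2$, equations \eqref{eq:wb} and \eqref{eq:wc} give
\begin{equation}\label{eq:s2}
n\sum_{s<d<D}(r_{n-d}u_{d-s-1}+\ell_{n-d}v_{d-s-1})=nF(n-D,n-s)\geq nF_D-8s\min\{u_{D-s-1},v_{D-s-1}\}.
\end{equation}

\textbf{Step 1. The initial terms.}
Fix $K\geq1$, and then fix $D>K$ with $8/\sqrt D+8K/\sqrt{D-K}<1/10$. By \eqref{eq:s1} and \eqref{eq:s2} with $s=K$, we have $n\sum_{K<d<D}x_{n-d}\geq1/4$ for large $n$. So $nx_{n-d}\geq1/(4D)$ for some $d$ with $K<d<D$. For this $d$,
\[
\min\{\alpha_d,\alpha'_d\}\leq4DnE_D=o(1).
\]
By \eqref{eq:renewal}, $\alpha_j=(r_1-1/q)u_{j-1}+\sum_{i=2}^jr_iu_{j-i}$ and $u_{j+1}\geq r_1u_j$. Hence $\alpha_{j+1}\geq r_1\alpha_j$. Since $r_1=u_1\geq\alpha_j$, we obtain $\alpha_d\geq\alpha_j^{\,d}$ for $1\leq j\leq d$. The same holds for $\alpha'$. Thus, for every fixed $K$,
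\[
\min\Big\{\sum_{j\leq K}\alpha_j,\ \sum_{j\leq K}\alpha'_j\Big\}\to0.
\]
This remains true if $K\to\infty$ slowly enough. Choose such a $K$ with $K\leq\sqrt n$, and exchange $\ell$ and $r$ so that the first sum is the smaller one. As $u_j-q^{-j}=\sum_{i=1}^jq^{i-j}\alpha_i$, we get
\begin{equation}\label{eq:s3}
\sum_{j=0}^K|u_j-q^{-j}|=o(1).
\end{equation}
Put $D_0=\lfloor K^{1/3}\rfloor$. By \eqref{eq:FA} and \eqref{eq:s1}, uniformly for $D_0\leq D\leq n/2$,
\begin{equation}\label{eq:s4}
n\sum_{D_0\leq d<D}(r_{n-d}u_{d-1}+\ell_{n-d}v_{d-1})=n(F_D-F_{D_0})\leq\frac Dn+o(1).
\end{equation}

\textbf{Step 2. A lower bound on the last terms of $r$.}
Let $\gamma\in(0,1/4)$ be a small absolute constant, and let $T$ be the largest integer with $T\leq\gamma n$ and $\sum_{j=0}^{T-1}u_j\leq3$. By \eqref{eq:s3}, we have $T>K$ and $u_1\leq2/3$ for large $n$. Monotonicity gives $u_j\leq3/(j+1)$ for $j<T$. From $r_j\leq Q_{j-1}$ we get $v_j\geq(1-u_{j-1})v_{j-1}$. Since $v_1=1-u_1\geq1/3$ and $1-y\geq e^{-2y}$ on $[0,2/3]$, it follows that
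\[
v_j\geq c_1:=e^{-4}/3\qquad(j\leq T).
\]
Let $K\leq D\leq T$. For $1\leq s\leq D/1000$, the right side of \eqref{eq:s2} is at least $1/e-24/999-o(1)\geq1/3$. Summing over these $s$ gives
\[
\frac D{4000}\leq n\sum_{d=1}^{D-1}(3r_{n-d}+d\,\ell_{n-d}).
\]
The terms with $d<D_0$ contribute $O(D_0^2)=o(D)$, because $x_{n-d}\leq2/n$. By \eqref{eq:s4}, the remaining terms $d\,\ell_{n-d}$ contribute at most $(\gamma/c_1+o(1))D$. If $\gamma\leq c_1/10000$, we conclude that
\[
n\sum_{D_0\leq d<D}r_{n-d}\geq c_2D\qquad(K\leq D\leq T),\qquad c_2:=1/30000.
\]
Let $w_d$, for $D_0\leq d<T$, be nonnegative and non-increasing, and put $w_T=0$. Summation by parts yields
\begin{equation}\label{eq:s5}
n\sum_{D_0\leq d<T}r_{n-d}w_d\geq c_2\sum_{D=K}^TD(w_{D-1}-w_D)\geq c_2\sum_{K\leq d<T}w_d.
\end{equation}
Taking $w_d=u_d$ and using \eqref{eq:s4}, we get $\sum_{K\leq d<T}u_d\leq\gamma/c_2+o(1)$. Our choice of $\gamma$ makes $\gamma/c_2<1/2$. By \eqref{eq:s3} and $u_T\leq u_K=o(1)$, we now have $\sum_{j=0}^Tu_j<3$. The maximality of $T$ forces $T=\lfloor\gamma n\rfloor$. In particular, $u_j=O(1/n)$ for $j\geq T$.

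\textbf{Step 3. The tail of $\ell$.}
Let $m=n-D_0$. By \eqref{eq:flux}, \eqref{eq:wb}, \eqref{eq:FA} and \eqref{eq:s1},
\[
\sum_{j\geq n}A(m,j)=Q_m-F_{D_0}=o(1/n).
\]
The left side contains all products $\ell_ir_{n-d}$ with $D_0\leq d<T$ and $d<i\leq m$. Thus \eqref{eq:s5}, with $w_d=u_d-u_m$, gives $\sum_{K\leq d<T}(u_d-u_m)=o(1)$. The summands are non-increasing and $m/(T-K)=O(1)$. Therefore
\begin{equation}\label{eq:s6}
\sum_{K\leq d\leq m}(u_d-u_m)=o(1).
\end{equation}
Let $k=\lfloor n/2\rfloor$. By \eqref{eq:s6}, $u_k-u_m=o(1/n)$. For $\ell^\circ$ we have $p=u_k$, together with $t_j=u_j-u_k$ for $j\leq k$ and $t_j=0$ for $j>k$. The second condition in \eqref{eq:regular} now follows from \eqref{eq:s3}, \eqref{eq:s6} and $Ku_k=o(1)$.

For the first condition, let $\rho$ be as in Lemma \ref{lem:flux} and put $y=n(\rho-1)$. By \eqref{eq:Q} and \eqref{eq:s1},
\[
y(1+y/n)^{-m-1}\geq nQ_m\geq nF_{D_0}\geq1/e-o(1).
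\]
The bound $(1+y/n)^{m+1}\geq\binom{m+1}2y^2/n^2$ shows that $y$ is bounded. Every limit point satisfies $ye^{-y}\geq1/e$, so $y\to1$. In particular, $\rho^m=O(1)$. Using \eqref{eq:s3} and \eqref{eq:s6} once more,
\[
u_m=\sum_{i\leq m}\ell_i(\rho^i-1)=(\rho-1)\sum_{j<m}(u_j-u_m)\rho^j=\frac{1+o(1)}{hn}.
\]
Hence $hnu_k\to1$, and $\ell^\circ$ is regular. \qed

\section{Proof of Assertion \ref{as:round}}
Let $k=\lfloor n/2\rfloor$. The number $p=1-\ell(1)$ is a multiple of $q^{-k}$ and lies in $(0,1)$ for large $n$. Take the leader $\theta$ of length $a\leq k$ given by Lemma \ref{lem:round}. Then $hn\theta\to1$, so $\ell_\theta$ is regular.

Put $u_j=1-\sum_{i\leq j}\ell_i$ and $u_j^*=q^{-j}\lceil q^j\theta\rceil$ for all $j\geq0$. These are the coefficients of $(1-\ell)/(1-z)$ and $(1-\ell_\theta)/(1-z)$. Each $u_j$ is a multiple of $q^{-j}$ and is at least $p$, so $u_j\geq u_j^*$. Moreover, $u_j^*=\theta$ for $j\geq a$, and $u_j=p$ for $j\geq k$. Hence
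\[
\frac{\ell_\theta-\ell}{1-z}=\sum_{j\geq0}(u_j-u_j^*)z^j=\frac{(p-\theta)z^a}{1-z}+\sum_{j=0}^kY_jz^j,\qquad Y_j\geq0.
\]
Let $G_j=-[z^j]W_\ell W_{\ell_\theta}$ and $S_j=[z^j]W_\ell W_{\ell_\theta}/(1-z)$. By \eqref{eq:perturb},
\begin{equation}\label{eq:compare}
\Phi_n(\ell_\theta)-\Phi_n(\ell)=\sum_{j=0}^kY_jG_{n-j}-(p-\theta)S_{n-a}.
\end{equation}
For large $n$, all the numbers $G_{n-j}$ here are positive by \eqref{eq:coef}. We distinguish two cases.

\textbf{Case 1.} If $p=\theta$, the right side of \eqref{eq:compare} is nonnegative.

\textbf{Case 2.} If $p>\theta$, then $u_a\geq\theta+q^{-a}$, because $u_a>\theta$ and both are multiples of $q^{-a}$. Since $p-\theta<pq^{-a}$, we get $Y_a\geq(1-p)q^{-a}$. Put $s=1-a/n\in[1/2,1]$. By \eqref{eq:coef}, \eqref{eq:partial} and $hnp\to1$, the right side of \eqref{eq:compare} is at least
\[
q^{-a}\big((1-p)G_{n-a}-p|S_{n-a}|\big)=\frac{q^{-a}}n\Big(he^{-s}\big(h(2-s)-(1-s)\big)+o(1)\Big).
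\]
As $h\geq1/2$, we have $h(2-s)-(1-s)\geq s/2\geq1/4$. The expression is therefore positive for large $n$. \qed

\end{document}
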